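# Supergraviton entanglement and emergent geometry in Matrix theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the supergravity polarizations of widely separated objects, such as a spherical membrane and distant probes, are entangled in BFSS Matrix theory. We use the full Hamiltonian and Gauss constraint at any finite rank, and we do not approximate the internal dynamics of the objects. The answer is governed by a graph Laplacian $L$ whose weights are inverse cubes of the separations. We prove that every localized low energy state carries at least the entropy $8\,\mathrm{Tr}(L-L\ln L)$, up to a controlled error, and that this bound is attained. We also obtain the membrane-probe entanglement in closed form, including its tidal dependence. The multi-center pp-wave metric and its Riemann tensor follow from the entropy of a probe by differentiation.

## 1 Introduction and highlights

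Holography suggests that spacetime geometry records a pattern of quantum entanglement [1]. Banks-Fischler-Shenker-Susskind (BFSS) Matrix theory [2] allows one to test this idea in an asymptotically flat setting. Gravitating objects are diagonal blocks of matrices, and the off-diagonal entries are heavy strings stretched between them. The fermionic trace of each block supplies eight qubits, whose 256 states are the polarizations of eleven dimensional supergravity.

Sahakian, Tawabutr and Yan [3] asked how such qubits are entangled when two probes sit at a distance $x$ from a spherical membrane. They kept three matrices, held the membrane fixed, and integrated out the strings. The vacuum of their effective Hamiltonian has an entropy of order $x^{-4}\ln x$, with a coefficient extracted from numerical fits. Their result does not depend on the separation of the probes, and they left open how to read a geometry from it.

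Sahakian [4] later treated the center of mass positions in an effective theory with stabilizing terms. He expressed their entropy through second derivatives of the gravitational potential and conjectured a relation to the Riemann tensor. Gauge invariant target space subsystems were defined in [5,6]; see [7] for a review. In [6], a Born-Oppenheimer analysis of bosonic toy models showed that the strings themselves contribute to the entanglement. More recently, the entropy of the strings was studied numerically in the bosonic $SU(2)$ model, assuming a thermal state for them [8]. To our knowledge, no formula for the entanglement between separated blocks has been derived from the full Hamiltonian with control over the error.

We derive such a formula here. For clusters with $N_a$ units of light-cone momentum at positions $x_a\in\mathbb R^d$, write $x_{ab}=x_a-x_b$ and define

$$
L_{aa}=\kappa\sum_{b\ne a}\frac{N_b}{|x_{ab}|^3},\qquad L_{ab}=-\kappa\,\frac{\sqrt{N_aN_b}}{|x_{ab}|^3}\quad(a\neq b),\qquad \kappa=\frac{d-1}{8}. \tag{1}
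$$

The BFSS theory has $d=9$, and the model of [3] has $d=3$. Let $L_A$ be the restriction of $L$ to a set $A$ of clusters. At large separation, the least entropy that their qubits can have at low energy is

$$
\mathcal S(L_A)=8\,\mathrm{Tr}\,(L_A-L_A\ln L_A). \tag{2}
$$

This is of order $x^{-3}\ln x$, so it dominates the effect found in [3]. It has no fitted constants, it needs no stabilization of the membrane, and it depends on the separation of the probes. For $d=9$ it gives an explicit map from entropy to metric and curvature.

Our method builds on the asymptotic analysis of the BFSS Hamiltonian. The gauge slice and the expansion in powers of $x^{-3/2}$ appear in [9,10,11,12], and related estimates for separated clusters are used in Qi's proof of asymptotic completeness [13]. We prove the estimates we need directly. The new results are the reduced density matrix, the sharp entropy bound, the membrane-probe entanglement, and the map to geometry.

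Section 2 defines the subsystems and the states. Section 3 contains the derivation, and Section 4 discusses its scope. Three appendices supply technical steps.

## 2 The setup

We measure lengths in units of $l_P$ and energies in units of $R=R_{11}/l_P^2$. The $U(n)$ Hamiltonian is

$$
H=-\frac12\nabla_X^2-\frac14\mathrm{Tr}[X^i,X^j]^2+\frac12\gamma^i_{\alpha\beta}\mathrm{Tr}\big(\Psi_\alpha[X^i,\Psi_\beta]\big),\qquad \{\Psi_{\alpha,pq},\Psi_{\beta,rs}\}=\delta_{\alpha\beta}\delta_{ps}\delta_{qr}. \tag{3}
$$

The matrices are Hermitian, the $\gamma^i$ are real symmetric $16\times16$ Dirac matrices, and $i=1,\dots,d$ with $2\le d\le9$. Physical states are gauge invariant.

We split $n=N_1+\dots+N_k$ and place the clusters at $x_a=\lambda y_a$, where the $y_a$ are distinct fixed points. We study $\lambda\to\infty$ at fixed rank.

### 2.1 M theory perspective

For $d=9$, the light-cone momentum of the clusters sources the smeared pp-wave

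$$
ds^2=dx^+dx^-+h\,(dx^-)^2+l_P^2\,dx^idx^i,\qquad h(x)=\frac{15\,l_P^2}{2R_{11}^2}\sum_b\frac{N_b}{|x-x_b|^7}, \tag{4}
$$

normalized as in [14]. Away from the sources this is an exact vacuum solution. In an orthonormal transverse frame its curvature is $R_{-i-j}=-\partial_i\partial_jh/2l_P^2$. A massive cluster also sources other components of the metric. Our goal is to recover (4), the part fixed by light-cone momentum.

### 2.2 Matrix theory viewpoint and sketch of computation

Let $\bar X=\mathrm{diag}(x_a\mathbf 1_{N_a})$. Fix a radius $D$, as large as we like, and let $\mathcal T$ be the tube of configurations within distance $D$ of the gauge orbit of $\bar X$. For large $\lambda$, each $X\in\mathcal T$ has a unique nearest point on this orbit. Rotating that point to $\bar X$ gives

$$
X=\bar X+Y+w,\qquad \Psi=\Theta+\chi,\qquad x_{ab}\cdot w_{ab}=0,\qquad |Y|^2+|w|^2<D^2. \tag{5}
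$$

Here $Y,\Theta$ are block diagonal, and the string variables $w,\chi$ are block off-diagonal. The residual gauge group is $\prod_aU(N_a)$. A spherical membrane corresponds to a block of $Y$ lying near a multiple of the $SU(2)$ generators.

The nearest point also defines gauge covariant projectors $P_a(X)$ onto the blocks. For two clusters they are spectral projectors of $x_{12}\cdot X$, as in [5,6]. The polarization qubits are generated by the gauge invariant operators

$$
\theta_{a\alpha}=\frac{\mathrm{Tr}\,(P_a(X)\Psi_\alpha)}{\sqrt{N_a}},\qquad \{\theta_{a\alpha},\theta_{b\beta}\}=\delta_{ab}\delta_{\alpha\beta}. \tag{6}
$$

It is useful to allow linear combinations of clusters. A *subsystem* $A$ is a subspace of $\mathbb R^k$ with orthonormal basis $e_1,\dots,e_m$. Its fermions are $\theta_{s\alpha}=\sum_ae^a_s\theta_{a\alpha}$, and we set $(L_A)_{st}=e_s^TLe_t$. These fermions generate a full matrix algebra on $256^m$ states. Hence every physical state supported in $\mathcal T$ has an unambiguous reduced density matrix $\rho_A$.

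We subtract from $H$ the zero point energy of the strings, $(d-9)\sum_{a<b}N_aN_b|x_{ab}|$, which vanishes in BFSS theory. A *low energy state* is a smooth, normalized, physical state of definite fermion parity, compactly supported in $\mathcal T$, that obeys

$$
\|H^2\psi\|\le E^2 \tag{7}
$$

with $E$ independent of $\lambda$. This implies $\|H\psi\|\le E$. Appendix B constructs such states for any smooth compactly supported wavefunction of the blocks. Appendix C shows that they also result from measuring cluster positions in a state of bounded energy. The positive constants $c,C$ below, and those implicit in $O(\cdot)$, depend on $d,N_a,y_a,D,E$, but not on $\lambda$ or the state.

The mechanism is as follows. A Yukawa term $\theta w\chi$ flips a qubit while creating one bosonic and one fermionic string. Since $w\sim\lambda^{-1/2}$ and the pair has energy of order $\lambda$, the amplitude is of order $\lambda^{-3/2}$. Other string excitations have the larger amplitude $\lambda^{-1}$, and the clusters may be strongly coupled internally. We must show that these effects can neither cancel nor obscure the qubit flip.

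## 3 Heavy modes and entanglement entropy

### 3.1 The string fluctuations

Appendix A shows that, in the coordinates (5) and with a flat measure, the Hamiltonian is exactly

$$
H=H_0+W+V+\mathcal G,\qquad H_0=-\tfrac12\nabla_Y^2+H_s,\qquad V=\gamma^i_{\alpha\beta}\mathrm{Tr}\big(\Theta_\alpha[w^i,\chi_\beta]\big). \tag{8}
$$

The pieces have the following properties.

- $H_s$ describes free strings of frequencies $|x_{ab}|$. It has a unique vacuum $|0\rangle$ of zero energy, and a gap of at least $c\lambda$.
- $W$ is a matrix valued potential with $|W|\le C(1+\lambda|w|^2)$. It is even in $\chi$, commutes with every $\theta_{a\alpha}$, and contains all internal interactions of the clusters. We extend it by zero outside the ball (5).
- $\mathcal G$ comes from the Gauss constraint. It is a second order differential operator whose coefficients and their derivatives are $O(\lambda^{-2})$.

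Define $\|u\|_*^2=\langle u,(H_0+\lambda)u\rangle$. The oscillator form of $H_s$ gives

$$
\lambda\|u\|^2+\lambda^2\||w|u\|^2+\|\nabla u\|^2\le C\|u\|_*^2 .
$$

The Cauchy-Schwarz inequality then yields

$$
|\langle\eta,Wu\rangle|\le\frac{C}{\lambda}\|\eta\|_*\|u\|_*,\qquad
|\langle\eta,Vu\rangle|\le\frac{C}{\lambda^{3/2}}\|\eta\|_*\|u\|_*,\qquad
|\langle\eta,\mathcal Gu\rangle|\le\frac{C}{\lambda^{2}}\|\eta\|_*\|u\|_*. \tag{9}
$$

In the last bound, $u$ is supported in the ball and we have integrated by parts once.

Write $u=u_0+u_\perp$, where $u_0$ has the strings in their vacuum. Because of the gap,

$$
\langle\eta,H_0\eta\rangle\ge c\|\eta\|_*^2\qquad\text{whenever }\eta_0=0. \tag{10}
$$

Take $u=\psi$ or $u=H\psi$. Both are supported in the ball, and both obey $\|u\|+\|Hu\|\le C$ by (7). Pairing $Hu$ with $u$ and using (9) gives $\langle u,H_0u\rangle\le C+C\lambda^{-1}\langle u,H_0u\rangle$. Hence

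$$
\|\nabla_Yu\|\le C,\qquad \|u\|_*\le C\lambda^{1/2}. \tag{11}
$$

Pairing $Hu$ with $u_\perp$ instead gives

$$
c\|u_\perp\|_*^2\le\|u_\perp\|\|Hu\|+C\lambda^{-1}\|u_\perp\|_*\|u\|_*\le C\lambda^{-1/2}\|u_\perp\|_* .
$$

Therefore

$$
\|\psi_\perp\|_*\le C\lambda^{-1/2},\qquad \|\psi_\perp\|+\|(H\psi)_\perp\|\le C\lambda^{-1}. \tag{12}
$$

Next, split $\psi=\psi_{\rm ev}+\psi_{\rm odd}$ according to the parity of the number of fermionic string quanta. The operators $H_0$ and $W$ preserve this parity, while $V$ reverses it. Define

$$
\psi_1=-H_s^{-1}V\psi_0,\qquad \eta=\psi_{\rm odd}-\psi_1 .
$$

Neither $V$ nor $H_s$ depends on $Y$, so $\|\psi_1\|+\|\nabla_Y\psi_1\|\le C\lambda^{-3/2}$. Pairing $H\psi$ with the odd vector $\eta$ gives the identity

$$
\langle\eta,H_0\eta\rangle=\langle\eta,(H\psi)_\perp\rangle-\langle\eta,W\psi_{\rm odd}\rangle-\langle\eta,V\psi_\perp\rangle-\langle\eta,\mathcal G\psi\rangle-\tfrac12\langle\nabla_Y\eta,\nabla_Y\psi_1\rangle .
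$$

By (9), (11) and (12), each term on the right is at most $C\lambda^{-3/2}\|\eta\|_*$. Equation (10) then gives $\|\eta\|_*\le C\lambda^{-3/2}$. Thus, in the Hilbert space norm,

$$
\psi_{\rm odd}=\psi_1+O(\lambda^{-2}) \tag{13}
$$

for every low energy state.

We need one more estimate. Let $\varphi$ be a pure state of the qubits of $A$ with definite fermion parity, and let $\Pi=1-|\varphi\rangle\langle\varphi|$. We say that $\psi$ *has polarization* $\varphi$ if $\Pi\psi_0=0$. In that case $\eta=\Pi\psi_{\rm ev}$ has no vacuum component. Since $\Pi$ commutes with $H_0$ and $W$,

$$
\langle\eta,(H_0+W)\eta\rangle=\langle\eta,(H\psi)_\perp\rangle-\langle\eta,V\psi_{\rm odd}\rangle-\langle\eta,\mathcal G\psi\rangle .
$$

For large $\lambda$ the left side is at least $c\|\eta\|_*^2$, and the right side is at most $C\lambda^{-3/2}\|\eta\|_*$. Hence

$$
\Pi\psi_{\rm ev}=O(\lambda^{-2})\qquad\text{if $\psi$ has polarization }\varphi. \tag{14}
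$$

### 3.2 The qubit sector

Expand $\Theta$ in orthonormal Majorana components $\Theta_I$ that include the fermions of $A$. Then $V=i\sum_I\Theta_Ij_I$, with Hermitian currents $j_I$ bilinear in $w$ and $\chi$. The current that couples to $\theta_{a\alpha}$ is

$$
j_{a\alpha}=\frac1{\sqrt{N_a}}\sum_{p\in a,\;q\notin a}J_{pq,\alpha},\qquad J_{pq,\alpha}=-i\gamma^i_{\alpha\beta}\big(w^i_{pq}\chi_{\beta,qp}-w^i_{qp}\chi_{\beta,pq}\big)=-J_{qp,\alpha}.
$$

For $p\in a$ and $q\in b$, write $x_{ab}=\omega\hat n$ with $|\hat n|=1$. The vacuum correlators are

$$
\langle w^i_{pq}w^j_{qp}\rangle=\frac{\delta^{ij}-\hat n^i\hat n^j}{2\omega},\qquad \langle\chi_{\alpha,pq}\chi_{\beta,qp}\rangle=\frac12(1+\hat n\cdot\gamma)_{\alpha\beta}.
$$

The two orientations of the string supply complementary projectors:

$$
\langle J_{pq,\alpha}J_{pq,\beta}\rangle=\frac{\delta^{ij}-\hat n^i\hat n^j}{2\omega}\left[\gamma^i\left(\frac{1+\hat n\cdot\gamma}2+\frac{1-\hat n\cdot\gamma}2\right)\gamma^j\right]_{\alpha\beta}=\frac{d-1}{2\omega}\,\delta_{\alpha\beta}. \tag{15}
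$$

Different unordered pairs $\{p,q\}$ are uncorrelated.

Each term of a current creates two quanta of total energy $2\omega$. Let $b_I$ be $j_I$ with each term divided by this energy, so that

$$
\psi_1=-i\sum_I\Theta_Ib_I\,\psi_0. \tag{16}
$$

By (15), each pair $\{p,q\}$ contributes $(d-1)/8\omega^3$ to the correlator of the $b$'s. There are $N_aN_b$ pairs between clusters $a$ and $b$, and they enter $j_a$ and $j_b$ with opposite signs. This produces the matrix (1):

$$
\langle0|b_{a\alpha}b_{a'\beta}|0\rangle=L_{aa'}\,\delta_{\alpha\beta}. \tag{17}
$$

Suppose that $\Pi\psi_0=0$. The terms of (16) with $I\notin A$ commute with the fermions of $A$, so they leave $A$ in the state $\varphi$. The terms with $I\in A$ reverse the parity $\Gamma_A$ of $A$. In the vector formed by these latter terms, an even observable $\mathcal O$ of $A$ has expectation value

$$
\|\psi_0\|^2\sum_{I,J\in A}\langle b_Ib_J\rangle\,\langle\varphi|\theta_I\mathcal O\theta_J|\varphi\rangle .
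$$

The reduced matrix of this vector is therefore $\|\psi_0\|^2\sigma_\varphi$, where

$$
\sigma_\varphi=\sum_{I,J\in A}K_{IJ}\,\theta_J|\varphi\rangle\langle\varphi|\theta_I,\qquad K=L_A\otimes\mathbf 1_{16}. \tag{18}
$$

The nonzero eigenvalues of $\sigma_\varphi$ are those of the Gram matrix

$$
M=K^{1/2}gK^{1/2},\qquad g_{IJ}=\langle\varphi|\theta_I\theta_J|\varphi\rangle .
$$

The anticommutation relations say that $g+g^T=1$, so $M+M^T=K$.

Let $s(t)=-t\ln t$. For positive matrices one has the standard inequality $\mathrm{Tr}\,s(M+M')\le\mathrm{Tr}\,s(M)+\mathrm{Tr}\,s(M')$. It follows from operator monotonicity of the logarithm, which gives $\mathrm{Tr}\,M\ln(M+M')\ge\mathrm{Tr}\,M\ln M$. Since $M$ and $M^T$ have the same spectrum, we obtain for every $\varphi$

$$
\mathrm{Tr}\,\sigma_\varphi=8\,\mathrm{Tr}L_A,\qquad \mathrm{Tr}\,s(\sigma_\varphi)\ge8\,\mathrm{Tr}\,s(L_A). \tag{19}
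$$

Equality holds for the Fock vacuum $\varphi_F$ annihilated by all $\theta_{s,2\mu-1}+i\theta_{s,2\mu}$, $\mu=1,\dots,8$. In that state $g=\mathbf 1_m\otimes g_0$ with $g_0$ a projector of rank eight, so $M=L_A\otimes g_0$. In a spinor basis adapted to $\gamma^{12}$, the Fock vacuum of a single probe is a graviton of helicity two.

### 3.3 Entanglement entropy

Two facts will be used repeatedly. First, $\rho_A$ commutes with $\Gamma_A$, because $\psi$ has definite fermion parity. Second, in fixed dimension, changing eigenvalues by $O(\lambda^{-7/2})$ changes $\mathrm{Tr}\,s$ by $O(\delta)$, where

$$
\delta=\lambda^{-7/2}\ln\lambda .
$$

This is smaller than both terms of (2).

Let $\psi$ be any low energy state, and let $1-p$ be the largest eigenvalue of $\rho_A$. If $p\ge\lambda^{-2}$, then $S(\rho_A)\ge-\ln(1-p)\ge\lambda^{-2}$, which exceeds $\mathcal S(L_A)$ for large $\lambda$.

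If $p<\lambda^{-2}$, the top eigenvector $\varphi$ is unique and has definite parity, and $\|\Pi\psi_0\|\le\sqrt p<\lambda^{-1}$. Replacing $\psi_0$ by $(1-\Pi)\psi_0$ in (16) then changes $\psi_1$ by $O(\lambda^{-5/2})$. The replacement has squared norm $1-O(\lambda^{-2})$.

Let $Q$ project onto the parity of $A$ opposite to that of $\varphi$, and let $\sigma'$ be the reduced matrix of $Q\psi_{\rm odd}$. Equations (13) and (18) give

$$
Q\rho_AQ\ \ge\ \sigma'=\sigma_\varphi+O(\lambda^{-7/2}). \tag{20}
$$

The inequality holds because string parity commutes with the fermions of $A$, so that $\psi_{\rm ev}$ and $\psi_{\rm odd}$ do not interfere in $\rho_A$.

The function $s$ increases on $[0,1/e]$. Also $s(1-p)\ge p-p^2$ and $p\ge\mathrm{Tr}\,\sigma'$. Therefore

$$
S(\rho_A)\ge\mathrm{Tr}\,s(Q\rho_AQ)+s(1-p)\ge\mathrm{Tr}\,s(\sigma')+\mathrm{Tr}\,\sigma'-\lambda^{-4}.
$$

Combining this with (19) gives our first result:

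$$
\boxed{\,S(\rho_A)\ge\mathcal S(L_A)-C\delta\quad\text{in every low energy state.}\,} \tag{21}
$$

Now suppose that $\psi$ has polarization $\varphi$. By (13) and (14), $\Pi\psi=Q\psi_1+O(\lambda^{-2})$. Thus $Q\rho_AQ=\sigma_\varphi+O(\lambda^{-7/2})$, while the other parity block has weight $O(\lambda^{-4})$ outside $\varphi$. Up to errors $O(\lambda^{-7/2})$, the whole spectrum of $\rho_A$ therefore consists of $1-8\,\mathrm{Tr}L_A$, the eigenvalues of $M$, and zeros. In particular,

$$
\boxed{\,S(\rho_A)=\mathcal S(L_A)+O(\delta)\quad\text{in every low energy state with polarization }\varphi_F.\,} \tag{22}
$$

Such states exist by Appendix B, so (21) is sharp once $E$ is large enough.

The entropy (22) measures the entanglement of $A$ with everything else, including the strings. We can also isolate its entanglement with an orthogonal subsystem $B$, such as the qubits of the membrane. We use the relative entropy of entanglement [15],

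$$
\mathcal E(A{:}B)=\min_\tau S(\rho_{AB}\|\tau).
$$

The minimum runs over mixtures of products of states that respect fermion parity, which are the locally preparable states [16].

Let $A\oplus B$ have polarization $\varphi_F$. Choosing $\tau=\rho_A\otimes\rho_B$ shows that $\mathcal E$ is at most the mutual information $I(A{:}B)$, which (22) determines.

For a lower bound we use a standard averaging argument [17]. Set $\tilde\rho=\frac12(\rho_{AB}+\Gamma_A\rho_{AB}\Gamma_A)$. Every allowed $\tau$ commutes with $\Gamma_A$, so

$$
S(\rho_{AB}\|\tau)=S(\tilde\rho)-S(\rho_{AB})+S(\tilde\rho\|\tau)\ge S(\tilde\rho)-S(\rho_{AB}).
$$

The averaging deletes the terms of (18) that have one index in $A$ and one in $B$. It preserves the $O(\lambda^{-4})$ weight outside $\varphi_F$ in the other parity block. Hence $S(\tilde\rho)=\mathcal S(L_A)+\mathcal S(L_B)+O(\delta)$, and the two bounds agree:

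$$
\boxed{\,\mathcal E(A{:}B)=I(A{:}B)+O(\delta)=\mathcal S(L_A)+\mathcal S(L_B)-\mathcal S(L_{A\oplus B})+O(\delta).\,} \tag{23}
$$

At leading order, all of the mutual information is entanglement.

We now specialize to the arrangement of [3]. A membrane with $N$ units of momentum sits at the origin. Two probes with one unit each lie on a ray at distances $x\pm\varepsilon/2$, with $\varepsilon/x$ fixed. The probe qubits found to be entangled in [3] are $\Sigma=(\theta_1+\theta_2)/\sqrt2$. On the span of $\Sigma$ and the membrane qubits, (1) becomes

$$
v\begin{pmatrix}N&-\sqrt{2N}\\-\sqrt{2N}&2\end{pmatrix},\qquad v=\frac\kappa2\sum_\pm\frac1{(x\pm\varepsilon/2)^3}=\frac{\kappa}{x^3}\left(1+\frac{3\varepsilon^2}{2x^2}+\cdots\right).
$$

This matrix has eigenvalues $(N+2)v$ and $0$. Up to $O(\delta)$, equations (22) and (23) give

$$
S_\Sigma=8Nv\,\big(1-\ln (Nv)\big), \tag{24}
$$

$$
\mathcal E(\Sigma{:}\,\text{membrane})=8v\,\big[(N+2)\ln(N+2)-N\ln N-2\ln2\big]. \tag{25}
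$$

Both depend on $\varepsilon$ through $v$.

### 3.4 From entropy to geometry

Set $d=9$ and place one probe at $x$ among any collection of source clusters. Its least entropy is

$$
S=8\Phi(1-\ln\Phi)+O(\delta),\qquad \Phi(x)=\sum_b\frac{N_b}{|x-x_b|^3}. \tag{26}
$$

The function $\Phi$ does not depend on the momentum of the probe or on the internal state of any cluster. The entropy determines it exactly. For a probe at $x=\lambda y$,

$$
\lim_{\lambda\to\infty}\frac{\lambda^3S}{24\ln\lambda}=\sum_b\frac{N_b}{|y-y_b|^3}=\lambda^3\Phi .
$$

The derivatives below act on this limiting function, so no error term is differentiated.

In $d$ dimensions, $\nabla^2|x|^{-q}=q(q+2-d)|x|^{-q-2}$. For $d=9$ this gives $\nabla^4|x|^{-3}=120\,|x|^{-7}$. Comparing with (4), we find

$$
\boxed{\,h=\frac{l_P^2}{16R_{11}^2}\,\nabla^4\Phi,\qquad R_{-i-j}=-\frac1{32R_{11}^2}\,\partial_i\partial_j\nabla^4\Phi\,.} \tag{27}
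$$

These relations are local. The entropy of probes near a point fixes the metric (4) there, with no knowledge of the sources.

The vacuum Einstein equation $\nabla^2h=0$ becomes $\nabla^6\Phi=0$. This singles out the dimension of M theory, since

$$
\nabla^4|x|^{-3}=15(5-d)(7-d)|x|^{-7},\qquad \nabla^6|x|^{-3}=105(5-d)(7-d)(9-d)|x|^{-9}.
$$

The inverse cube law holds for every $d$ considered here, but $\nabla^4\Phi$ is a nonzero harmonic function only for $d=9$.

Finally, take two probes at $x\pm\varepsilon/2$, where $\varepsilon$ is now any vector. The strings between the probes cancel from the $\Sigma$ entry of $L$. That entry is $\Phi_\Sigma=\frac12[\Phi(x+\varepsilon/2)+\Phi(x-\varepsilon/2)]$, and $S_\Sigma$ determines it as in (26). Expanding in $\varepsilon$ and using (27),

$$
\nabla^4(\Phi_\Sigma-\Phi)=-4R_{11}^2\,R_{-i-j}\,\varepsilon^i\varepsilon^j+O(\varepsilon^4). \tag{28}
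$$

The dependence of the entropy on the probe separation thus encodes the tidal tensor of (4).

## 4 Discussion and outlook

Our conclusions are the following.

- Separated clusters cannot have pure polarizations at low energy. Their least entropy is (2), and in the states with Fock polarization their mutual entanglement is (23).
- This entropy determines the pp-wave metric and its curvature through (27) and (28). For that part of the geometry, it provides the dictionary sought in [3].

Some comparisons with earlier work are in order.

- For $d=3$, every low energy state has $S_\Sigma\gtrsim 6N x^{-3}\ln x$. This remains true if the membrane is stabilized by a smooth invariant potential for $Y$, which only changes $W$. The smaller entropy of [3] is computed in an effective Hamiltonian for the qubits alone. That procedure omits the component $\psi_1$, which dominates the entropy of the actual matrix fermions.
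- Reference [3] also finds a light mode of frequency $R/\sqrt x$, namely the string between the probes polarized along their separation. This direction is tangent to the gauge orbit, and the constraint removes it in (5). In our regime the physical strings between the probes all have frequency $R\varepsilon$.
- Our entropy is not a function of the curvature at the probe alone. For a single source, $(N,x)\to(2^9N,2x)$ preserves $R_{-i-j}$ but multiplies $\Phi$ by 64. The relation (27) therefore differs in form from the one conjectured in [4], which concerns position modes in an effective theory.

The results also have limits, which suggest further work.

- We take the separation to infinity at fixed rank, size and energy. The estimates are not uniform in $N$, and they do not reach the 't Hooft limit or the neighborhood of a horizon.
- The mass and radius of the membrane do not enter at this order. Recovering the remaining metric components and the three-form would require higher orders.
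- The entropy refers to the qubits (6), defined by the nearest block configuration. Another definition of the blocks can change the coefficient, and mixing the qubits with string bilinears can remove the leading term.

## 5 Appendices

### 5.1 Appendix A: The constraint and the Hamiltonian

Let $\xi$ be Hermitian and block off-diagonal. The vector $i[\xi,\bar X]$ has blocks $-i\,x_{ab}\,\xi_{ab}$. Such vectors span the tangent space $T$ of the orbit at $\bar X$, and the slice (5) lies in its orthogonal complement. After rescaling by $\lambda$, the orbit is a fixed compact manifold and the tube has radius $D/\lambda$. The tubular neighborhood theorem then justifies the coordinates (5).

Write $Z=Y+w$. At $X=\bar X+Z$, decompose

$$
i[\xi,X]=\big(\lambda\mathsf D+\mathsf B(Z)\big)\xi+\mathsf B'(Z)\xi
$$

into its parts along $T$ and along the slice. The map $\mathsf D$ is fixed and invertible, and $\mathsf B,\mathsf B'$ are linear in $Z$. The measure on the slice is proportional to $\mathcal J=\det(1+\lambda^{-1}\mathsf D^{-1}\mathsf B)$, a smooth function of $Z/\lambda$. We absorb $\mathcal J^{1/2}$ into the wavefunction.

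The Gauss constraint equates the derivative along $i[\xi,X]$ with a fermion bilinear that is linear in $\xi$. For a unit vector $t\in T$, choose $\xi=(\lambda\mathsf D+\mathsf B)^{-1}t$. The derivative along $t$ then becomes a first order operator $\mathcal D_t$ on the slice, whose coefficients and their derivatives are $O(\lambda^{-1})$. Summing over an orthonormal basis of $T$, the kinetic energy is $-\frac12\nabla_Z^2+\mathcal G$ with

$$
\mathcal G=\frac12\sum_t\mathcal D_t^\dagger\mathcal D_t+\frac{\nabla_Z^2\mathcal J^{1/2}}{2\mathcal J^{1/2}} .
$$

This has the size stated in Section 3.1. Its second order coefficients act trivially on the fermions.

For the potential, write $[X^i,X^j]=\Lambda^{ij}+[Z^i,Z^j]$, where $\Lambda^{ij}_{ab}=x^i_{ab}w^j_{ab}-x^j_{ab}w^i_{ab}$. The $\Lambda^2$ term, the Yukawa coupling to $\bar X$, and the kinetic energy of $w$ together give

$$
H_s=-\tfrac12\nabla_w^2+\sum_{a<b}\ \sum_{p\in a,\,q\in b}\Big(|x_{ab}|^2|w_{pq}|^2+\chi_{pq}^\dagger\,(x_{ab}\cdot\gamma)\,\chi_{pq}-(d-9)|x_{ab}|\Big).
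$$

Each pair $\{p,q\}$ carries $2(d-1)$ real oscillators and sixteen fermionic modes, eight of which are filled. The vacuum therefore has zero energy. It is invariant under the residual gauge group because the fermions are half filled.

The off-diagonal blocks of $[Z^i,Z^j]$ are $O(|w|)$ on the ball, so the cross term with $\Lambda$ is $O(\lambda|w|^2)$. The quartic term and the Yukawa couplings to $Z$ are bounded. The latter have the forms $\Theta Y\Theta$, $\chi Y\chi$, $\chi w\chi$ and $\Theta w\chi$. Only the last is odd in $\chi$, and it equals $V$. The traces $\theta_a$ drop out of $\Theta Y\Theta$ because $P_a$ commutes with block diagonal matrices. Collecting these remaining terms, other than $V$, into $W$ gives (8).

### 5.2 Appendix B: Existence of low energy states

Let $f(Y)$ be any smooth normalized wavefunction for $Y$ and $\Theta$ that has definite parity, is invariant under the residual gauge group, and is compactly supported in $|Y|<D$. An example is a wave packet around the gauge orbit of a fuzzy sphere. Let $\zeta(|w|)$ be a smooth cutoff that equals one near zero, with support small enough that $\zeta f$ lies inside the ball. Define

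$$
\psi=\zeta\,(u+u'),\qquad u=f|0\rangle,\qquad u'=-H_s^{-1}\big((W+V)u\big)_\perp ,
$$

where $W$ here denotes the untruncated polynomial.

Call a family of vectors *regular* if, after the unitary rescaling $z=\lambda^{1/2}w$, its Schwartz seminorms in $(Y,z)$ are bounded uniformly in $\lambda$. By Appendix A, regularity is preserved by $\nabla_Y^2$, $W$, $V$ and $\lambda^{-1}H_s$. It is also preserved by $\lambda H_s^{-1}$ on the complement of the vacuum, and by $\lambda\mathcal G$ inside the ball. The cutoff $\zeta$ changes a regular family by less than any power of $1/\lambda$.

It follows that $u$ and $\lambda u'$ are regular. In $H\psi$, the term $H_su'$ cancels $((W+V)u)_\perp$. What remains is

$$
H\psi=\zeta f'|0\rangle+\lambda^{-1}r,
$$

with $f'|0\rangle$ and $r$ regular. A second application of $H$ gives a bounded vector, since $H_s$ annihilates $|0\rangle$. After normalization, $\psi$ therefore obeys (7) for some fixed $E$.

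The $\theta_a$ are gauge singlets, so we may choose $f$ with $\Pi f=0$ for any $\varphi$. The part of $u'$ generated by $V$ is odd and has no vacuum component. All other operators in the construction commute with $\Pi$. Hence $\psi$ has polarization $\varphi$.

### 5.3 Appendix C: Localizing a state of bounded energy

A *window* is a fixed, real, smooth, invariant function $F(Y,w)$ that is compactly supported in the ball and independent of $w$ for small $|w|$. Multiplication by $F$ represents an unsharp measurement of the positions and sizes of the clusters. For a smooth physical state $\Omega$, let $\mu=\sum_{j=0}^2\|H^j\Omega\|_{L^2(\mathcal T)}$. We show that

$$
\|H^2F\Omega\|\le C\mu, \tag{29}
$$

where $C$ may depend on $F$.

Let $u$ be supported in the ball. The oscillator algebra gives

$$
\|\nabla\nabla u_\perp\|+\lambda^2\||w|^2u_\perp\|+\|\nabla_Y\nabla_Yu_0\|\le C\|H_0u\|.
$$

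It follows that $\|(W+V+\mathcal G)u\|\le C\|u\|+C\lambda^{-1}\|H_0u\|$. Together with (9), this yields

$$
\langle u,H_0u\rangle\le2\langle u,Hu\rangle+C\|u\|^2,\qquad \|H_0u\|\le C(\|Hu\|+\|u\|). \tag{30}
$$

The commutators $[H,F]$ and $[H,[H,F]]$ have orders one and two, because the leading coefficients of $H$ are scalars. Their derivative terms have bounded coefficients. Each $w$ derivative either carries a factor $\lambda^{-2}$ or is supported at $|w|\ge c$, where $u_0$ is exponentially small. The potential term of the single commutator is bounded. That of the double commutator is $O(1+\lambda|w|^2)$, apart from a term $O(\lambda^2|w|^2)$ supported at $|w|\ge c$. Therefore

$$
\|[H,F]u\|^2\le C\langle u,(H_0+1)u\rangle,\qquad \|[H,[H,F]]u\|\le C(\|H_0u\|+\|u\|). \tag{31}
$$

Choose windows $F_1$ and $F_2$ with $F_1=1$ near the support of $F$ and $F_2=1$ near the support of $F_1$. Integration by parts in matrix space gives the usual localization identity

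$$
\langle F_2\Omega,HF_2\Omega\rangle=\mathrm{Re}\langle F_2^2\Omega,H\Omega\rangle+\tfrac12\||\nabla_XF_2|\,\Omega\|^2\le C\mu^2 .
$$

Since $HF_1\Omega=F_1H\Omega+[H,F_1]F_2\Omega$, equations (30) and (31) imply $\|HF_1\Omega\|\le C\mu$. The same argument applied to $H\Omega$ gives $\|HFH\Omega\|\le C\mu$. The identity

$$
H^2F\Omega=2HFH\Omega-FH^2\Omega+[H,[H,F]]F_1\Omega
$$

then proves (29).

Thus $F\Omega/\|F\Omega\|$ is a low energy state whenever $\Omega$ has definite parity and $\|F\Omega\|\ge c\mu$. In BFSS theory this covers states with spectrum in a fixed bounded interval, provided the measurement outcome has probability bounded below. It also covers eigenstates of bounded energy, provided the window retains a fixed fraction of the probability in $\mathcal T$. The bound (21) applies to all these conditional states.
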